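\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\EE}{\mathcal E}
\newcommand{\PP}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\newcommand{\inj}{\hookrightarrow}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\soc}{soc}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Symplectic linear periods on local Arthur packets]{On symplectic linear periods in local Arthur packets of symplectic groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the representations of Arthur type of a $p$-adic symplectic group that are distinguished by a symmetric subgroup $\Sp\times\Sp$. A local Arthur packet has a distinguished member if and only if its parameter satisfies an explicit parity condition. The number of distinguished members is then $2^r$, where $2r+1$ is the number of summands of the parameter with odd-dimensional Arthur-$\SL_2$, and we write these members down. We also obtain necessary conditions for the distinction of an arbitrary irreducible representation.
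\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $F$ be a $p$-adic field and $G_n=\Sp_{2n}(F)$. Arthur \cite{Art13} grouped the local components of the discrete automorphic spectrum into finite packets $\Pi_\psi$. They are indexed by the orthogonal representations
\[
\psi=\bigoplus_i\rho_i|\cdot|^{x_i}\otimes S_{a_i}\otimes S_{b_i}
\]
of $W_F\times\SL_2(\C)\times\SL_2(\C)$ of dimension $2n+1$. Here $\rho_i$ is a unitary supercuspidal representation of a general linear group, identified with its parameter, $x_i$ is real with $|x_i|<\frac12$, and $S_d$ is irreducible of dimension $d$. The last factor is the Arthur-$\SL_2$. Throughout, we take Arthur's classification as an input.

For $0\le k\le n$ with $k\equiv n\pmod 2$, put
\[
H_{n,k}=\Sp_{n-k}(F)\times\Sp_{n+k}(F)\subset G_n .
\]
A representation is \emph{$k$-distinguished} if it has a nonzero $H_{n,k}$-invariant linear form, also called a symplectic linear period.

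\begin{ques}\label{q}
Which local Arthur packets contain a $k$-distinguished representation, and which of their members are $k$-distinguished?
\end{ques}

For the pair $(\GL_{2n},\Sp_{2n})$, Offen and Sayag \cite{OS07,OS08} showed that the answer is that all $b_i$ are even. Packets are singletons in that case. For the pair $(G_n,H_{n,k})$, the periods vanish on cusp forms \cite{AGR93}. With $k=0$ they are carried by the residual representations used in the automorphic descent \cite{GRS99}, and Lapid and Offen \cite{LO18} bounded the distinguished automorphic spectrum from above and below. The closest local result is due to Boisseau \cite{Boi26}. For a class of symmetric varieties that includes ours, he characterized the distinguished \emph{unramified} representations of Arthur type through the dual Hamiltonian variety. He also pointed out that one should consider the whole packet \cite[Remark 1.6]{Boi26}. For the related pair $(\mathrm U_{2n},\Sp_{2n})$, see \cite{MO18}.

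We answer Question \ref{q} for all $\psi$ and all $k$.

\begin{defn}
The parameter $\psi$ is \emph{$k$-even} if the sum of its summands with $b_i$ odd is
\[
\bigoplus_{i=0}^{2r}\one\otimes S_1\otimes S_{2m_i+1},\qquad m_0\le m_1\le\dots\le m_{2r},
\]
where $k\le m_0$ and $m_{2j-1}+m_{2j}$ is odd for $1\le j\le r$.
\end{defn}

\begin{thm}\label{main}
The packet $\Pi_\psi$ has a $k$-distinguished member if and only if $\psi$ is $k$-even. In this case it has exactly $2^r$ of them. They are the members whose Aubert dual has good parity part $\pi(\EE)$ with $\EE$ balanced in the sense of Definition \ref{def bal}.
\end{thm}

The necessity rests on a result about all irreducible representations. Write the Langlands data of the Aubert dual $\widehat\pi$ as a collection of segments $\Delta_\rho[x,-y]$ with $x<y$, together with a tempered representation $\pi(\phi,\varepsilon)$. Let $\one\otimes S_{2m_i+1}$, with $m_0\le m_1\le\cdots$, be the summands of $\phi$ of this form with $m_i\in\Z$, and let $\varepsilon(m_i)$ be their signs. A segment is \emph{principal} if $\rho=\one$ and $x\in\Z$.

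\begin{thm}\label{nec}
Let $\pi$ be irreducible and $k$-distinguished. Then the Langlands data of $\widehat\pi$ satisfy the following.
\begin{enumerate}
\item[(N1)] Every other summand $\rho\otimes S_a$ of $\phi$ has $a$ even, and has sign $+$ if it is of good parity. Moreover $\varepsilon(m_{2j})=\varepsilon(m_{2j+1})$ whenever both are defined.
\item[(N2)] A segment $\Delta_\rho[x,-y]$ of odd length is principal, and no $m_i$ satisfies $x<m_i\le y$.
\item[(N3)] If a principal segment $\Delta_\one[c-1,-c]$ occurs, then $\#\{i : m_i<c\}$ is even.
\item[(N4)] We have $k\le m_0$. If all segments have even length, then $k\equiv m_0\pmod 2$ and every $m_{2j-1}+m_{2j}$ is odd.
\end{enumerate}
\end{thm}

\subsection{Consequences}
A unitary representation of good parity is of Arthur type \cite{AM25}. Hence Theorem \ref{main} classifies the distinguished unitary representations of good parity.

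If $\psi$ is $k$-even, then the tempered part of the associated $L$-parameter $\phi_\psi$ is $\one^{\oplus(2r+1)}$. The $L$-packet of $\phi_\psi$ is therefore a singleton, and for $r\ge1$ there are distinguished members outside it. The first example is $n=2$, $k=0$ and $(m_0,m_1,m_2)=(0,0,1)$, where both summands of $\one\rtimes\one_{\SL_2}$ are distinguished.

We count distinguished members only. We do not determine the dimensions of their spaces of invariant forms, and we do not claim that (N1)--(N4) suffice outside the Arthur class.

\subsection{On the proofs}
Theorem \ref{nec} is proved by removing segments from $\widehat\pi$ in an order for which the geometric lemma has very few terms. For general linear groups, this way of detecting even lengths is due to Mitra, Offen and Sayag \cite{MOS17}. Here it misses some obstructions in corank two, which we find by deforming the periods.

To pass from Langlands data to packets, we use the operators of Hazeltine, Liu and Lo \cite{HLL22}, which connect all presentations of a representation of Arthur type (see also \cite{Ato22}). For existence, we first treat parameters whose summands are far apart. We then descend along the shifts used by M{\oe}glin, Xu and Atobe to construct the packets.

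Sections \ref{s2} and \ref{s3} collect the facts on derivatives and on the geometric lemma. Section \ref{s4} contains the corank two computations, and Section \ref{s5} proves Theorem \ref{nec}. Section \ref{s6} studies balanced extended multi-segments. In Section \ref{s7} we construct the periods and prove Theorem \ref{main}.

\section{Notation and preliminaries}\label{s2}

\subsection{Langlands data and derivatives}
Put $\nu=|\det|$. A \emph{line} is a set $\{\rho\nu^x\}$ with $x$ in one class modulo $\Z$. It is \emph{good} if $\rho$ is orthogonal and $x\in\Z$, or if $\rho$ is symplectic and $x\in\frac12+\Z$. The good line with $\rho=\one$ is the \emph{principal} line.

When the line is fixed, we write $[x]=\rho\nu^x$. The unique irreducible subrepresentation and quotient of $[x]\times[x-1]\times\dots\times[y]$ are $\Delta[x,y]$ and $Z[y,x]$, respectively.

Let $D_x$ be the $\rho\nu^x$-derivative \cite[\S3]{AM20}, and put $D_{x_1,\dots,x_s}=D_{x_s}\circ\dots\circ D_{x_1}$. A representation \emph{has the word} $(x_1,\dots,x_s)$ if this operator does not kill it. We use Tadi\'c's formula without comment. On a self-dual line, it says that a word of $\tau\rtimes\sigma$ is a shuffle of three words: an initial part of a word of $\tau$, a final part read backwards with the signs changed, and a word of $\sigma$. Two adjacent letters of a word can be exchanged unless they differ by $\pm1$.

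Aubert duality changes the signs of the letters. Combining its functorial form \cite{SS97} with the MVW involution, we get, for irreducible $\sigma$ and $\sigma'$,
\begin{equation}\label{dual}
\sigma\inj\Delta[x,y]\rtimes\sigma'\iff Z[y,x]\rtimes\widehat{\sigma'}\twoheadrightarrow\widehat\sigma .
\end{equation}
The same holds with $\Delta$ and $Z$ exchanged.

Let $\sigma$ be irreducible, with tempered part $\sigma_t=\pi(\phi,\varepsilon)$. A segment $\Delta[x,-y]$ of its Langlands data \emph{begins} at $x$ and \emph{ends} at $y$. A summand $\rho\otimes S_{2m+1}$ of $\phi$ is a \emph{block} $m$. The block is \emph{doubled} if $\phi$ contains the direct sum of this summand and its dual, and \emph{simple} otherwise. On a good line with $\rho$ symplectic, we regard $-\frac12$ as an auxiliary block of sign $+$, so that lowering a block to $-\frac12$ deletes it. We write $L(\Delta;\sigma)$ for the representation obtained by adding $\Delta$ to the Langlands data of $\sigma$.

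The \emph{points} of $\sigma$ on a line are its beginnings and blocks on that line and its ends on the dual line, counted with multiplicity. On a good line, let $n_u$ be the multiplicity of $\rho|\cdot|^u$ in the infinitesimal parameter. For $u\ge0$,
\begin{equation}\label{w}
w(u):=n_u-n_{u+1}=\#\{\text{points at }u\}-\#\{\text{beginnings at }-u-1\}.
\end{equation}
The function $w$ depends only on the cuspidal support. We put $w(-\frac12)=1$.

\begin{lemma}\label{der}
Let $\sigma$ be irreducible, and fix a line.
\begin{enumerate}
\item[(a)] If $D_x\sigma\ne0$, then $x$ is a beginning or an end, or $D_x\sigma_t\neq0$. The order of the highest $x$-derivative is at most the number of points at $x$.
\item[(b)] If $D_x\sigma=0$, then the segments beginning at $x$ can be matched injectively to segments that begin at $x-1$ and have larger ends. If no segment begins at $x-1$ and $s$ segments begin at $x$, then $D_x^s\sigma\ne0$. For $s=1$, $D_x\sigma$ contains the representation in which that beginning is lowered to $x-1$.
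\item[(c)] We have $D_x\sigma_t\ne0$ if and only if $x$ is a doubled block, or $x>0$ is a block and $x-1$ is not a block of the opposite sign. If this holds and no segment begins at $x-1$, then $D_x\sigma\ne0$. If moreover $x=0$, then $D_0\sigma$ contains the representation in which two blocks $0$ are deleted.
\item[(d)] Suppose that $m$ is doubled and that no segment on the line or its dual begins below $m$. Let $\sigma'$ be obtained by deleting the pair. Then $\Delta[m,-m]\rtimes\sigma'$ is the direct sum of the representations that have the segments of $\sigma$ and whose tempered part is a summand of $\Delta[m,-m]\rtimes\sigma'_t$.
\end{enumerate}
Assume now that the line is good.
\begin{enumerate}
\item[(e)] Let $x>0$ be a block such that $x-1$ is not a block of the opposite sign. Suppose that no segment begins at $x-1$, and none ends at $x$ or $x-1$. Then $\sigma\inj[x]\rtimes\sigma'$, where $\sigma'$ is obtained by lowering one block $x$ to $x-1$ with the same sign. If there is only one point at $x$, then $D_x\sigma=\sigma'$.
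\item[(f)] If $x\ge1$, there is one point at $x$ and there is none at $x-1$, then $D_x\sigma$ is obtained by lowering this point. An empty segment is discarded.
\item[(g)] Suppose that $\frac12$ is a block of multiplicity two and sign $-$, and that no segment begins below $\frac12$. With $\sigma'$ as in (d), we have $\sigma\inj[\frac12]\rtimes\xi$, where $\xi=L([-\frac12];\sigma')$. If no segment begins at $\frac12$, then $D_{1/2}\sigma=\xi$.
\end{enumerate}
\end{lemma}

\begin{proof}
The tempered statements are in \cite[\S\S7--8]{Xu17a} and \cite[\S5]{AM20}. Parts (a)--(c) follow by embedding $\sigma$ in its standard module and using the derivative rule for general linear groups \cite{Jan07}.

In (d), $\Delta[m,-m]$ commutes with all the segments and their duals. So $\Delta[m,-m]\rtimes\sigma'$ embeds in the sum of the relevant standard modules and is a quotient of the sum of the opposite ones. Hence it is a sum of their Langlands constituents, and each of them occurs by comparing exponents.

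Parts (e)--(g) are special cases of \cite[Theorems 5.3 and 7.1]{AM20}.
\end{proof}

We also use the following fact \cite[Lemma 5.7]{Xu17a}. If $\sigma\inj[x]\times\dots\times[y]\rtimes\sigma'$ and $\sigma$ has no derivative at $y,\dots,x-1$, then $\sigma\inj\Delta[x,y]\rtimes\sigma'$. Finally, for $x\ne0$, the representation $[x]\rtimes\sigma$ has an irreducible socle, which occurs once and determines $\sigma$ \cite[\S3.2]{AM20}.

\subsection{Intertwining operators in corank one}
We say that $\pi$ has \emph{linear cuspidal support} if its cuspidal support lives on a product of general linear groups.

\begin{lemma}\label{op}
Let $\pi$ be irreducible with linear cuspidal support. Let either the line be principal and $\alpha\ge1$, or $\rho$ be symplectic and $\alpha=\frac12$. Suppose that no segment of $\widehat\pi$ begins at $-\alpha$ or $-\alpha-1$. Normalize the intertwining operators
\[
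M^-(t):[t-\alpha]\rtimes\pi\to[\alpha-t]\rtimes\pi,\qquad M^+(t):[\alpha-t]\rtimes\pi\to[t-\alpha]\rtimes\pi
\]
to be holomorphic and nonzero at $t=0$. Then the image of $M^-(0)$ is $\soc([\alpha]\rtimes\pi)$, and the scalar $M^-(t)M^+(t)$ vanishes at $0$ to order at most $w(\alpha-1)$. In particular, $[\alpha]\rtimes\pi$ is irreducible if $w(\alpha-1)=0$.
\end{lemma}

\begin{proof}
The socle of $[\alpha]\rtimes\pi$ is the cosocle of $[-\alpha]\rtimes\pi$ and occurs once, which gives the image.

The standard operator out of $[s]\rtimes\pi$ comes from the projection of the Jacquet module onto its open cell term $[-s]\otimes\pi$. For $s\neq0$, its pole order is bounded by the nilpotency order of the centre of the general linear factor on the $[-s]$-part of the Jacquet module of $\pi$. This is at most the order of the highest $(-s)$-derivative of $\pi$. By Lemma \ref{der}(a), the standard version of $M^-$ is therefore holomorphic, and that of $M^+$ has a pole of order at most $w(\alpha)$.

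The composite of the standard operators is a product of cuspidal rank one factors \cite{Wal03,Sha90}. Each factor for $\rho\nu^s\times\rho\nu^u$ has simple zeros at $s-u=\pm1$ and a double pole at $s=u$. The factor for $\rho\nu^s\rtimes\one_{G_0}$ has a simple zero at $s=1$ if $\rho=\one$, and at $s=\frac12$ if $\rho$ is symplectic. Adding up, the composite has order $w(\alpha-1)-w(\alpha)$ at $t=0$.
\end{proof}

\section{The geometric lemma}\label{s3}

Put $\PP_k(\Pi)=\Hom_{H_{n,k}}(\Pi,\C)$ and $\PP_{-k}=\PP_k$. This space is understood to be zero if $H_{n,k}$ is not defined. It is finite-dimensional if $\Pi$ has finite length \cite{Del10}. We call an irreducible $\sigma$ \emph{$k$-codistinguished} if $\widehat\sigma$ is $k$-distinguished, and \emph{codistinguished} if this holds for some $k$. Define a character of $\GL_{d_1}\times\GL_{d_2}$ by
\[
\chi_{d_1,d_2}(g_1,g_2)=|\det g_1|^{\frac12-k+\frac{d_2-d_1}2}\,|\det g_2|^{\frac12+k+\frac{d_1-d_2}2}.
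\]

\begin{lemma}\label{geo}
Let $\tau$ be a representation of $\GL_d(F)$ and $\Pi$ one of $G_{n-d}$. Then $\tau\rtimes\Pi$ has an $H_{n,k}$-stable filtration indexed by the decompositions $d=d_1+d_2+e+2f$. The invariant forms on the corresponding quotient are
\[
\Hom\bigl(\Jac_{(d_1+d_2,e,2f)}\tau\otimes\Jac_e\Pi,\ \chi_{d_1,d_2}\otimes\nu\otimes\one\otimes\one\bigr).
\]
The equivariance is under $(\GL_{d_1}\times\GL_{d_2})\times\GL_e\times\Sp_{2f}\times H_{n-d-e,\,k+d_1-d_2}$, with $\GL_e$ embedded diagonally. Moreover:
\begin{enumerate}
\item[(a)] For $d=d_1+d_2$, integration over the closed orbit attaches to $\lambda\in\Hom(\tau,\chi_{d_1,d_2})$ and $\ell\in\PP_{k+d_1-d_2}(\Pi)$ a form $\Lambda(\lambda,\ell)\in\PP_k(\tau\rtimes\Pi)$. It is nonzero if $\lambda$ and $\ell$ are. The construction is compatible with subrepresentations, holomorphic families and induction in stages.
\item[(b)] If $\tau$ and $\Pi$ have finite length, $\tau$ has an $\Sp_d$-invariant form and $\PP_k(\Pi)\ne0$, then $\PP_k(\tau\rtimes\Pi)\ne0$.
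\end{enumerate}
\end{lemma}

\begin{proof}
This is the geometric lemma of \cite[\S\S4, 7]{Off17} for our pair (compare \cite{LO18}), and (b) is due to Blanc and Delorme \cite{BD08}. We identify the terms.

Write the symplectic space as $W_1\oplus W_2$, of dimensions $n-k$ and $n+k$. For an isotropic subspace $U$ of dimension $d$, put $U_i=U\cap W_i$, and let $U_0$ be the radical on $U$ of the symplectic form of $W_1$. The orbit of $U$ is determined by $d_i=\dim U_i$, $e=\dim U_0/(U_1+U_2)$ and $2f=\dim U/U_0$.

On $U_1\oplus U_2$, the modulus of the stabilizer in $H_{n,k}$ is $|\det g_1|^{n-k-d_1+1}|\det g_2|^{n+k-d_2+1}$. Dividing by $|\det g_1g_2|^{n-(d_1+d_2-1)/2}$ gives $\chi_{d_1,d_2}$.

The space $U_0/(U_1+U_2)$ is the graph of an isomorphism between isotropic $e$-spaces of the two reduced factors. It contributes the restriction of $\chi_{e,e}$ to the diagonal, which is $\nu$. The remaining part lies in an open orbit with reductive stabilizer, and contributes the trivial character.
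\end{proof}

We recall what is needed about general linear groups.
\begin{itemize}
\item Generic representations have no symplectic period \cite{HR90}. A twist of a Speh representation with parameter $\rho\otimes S_a\otimes S_b$ has one exactly when $b$ is even \cite{OS07,OS08}.
\item An essentially square-integrable representation of $\GL_d(F)$, $d>1$, admits $\chi_{d_1,d_2}$ as a quotient only if $d_1=d_2$ \cite{Mat15,Yan22}. By the geometric lemma, the same holds for any irreducible representation whose cuspidal support contains no character of $\GL_1$.
\item A discrete series of symplectic type has a Shalika model \cite{Mat14}. Hence it has twisted linear periods for all $|\det g_1/\det g_2|^s$ \cite{FJ93}.
\item Linear periods of irreducible representations are unique \cite{JR96}. If $\rho\ne\one$ is orthogonal, then $Z[-\frac12,\frac12]$ has no linear period. This is clear for characters, and is proved in \cite{Yan22} otherwise.
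\end{itemize}

\begin{lemma}\label{peel}
Let $\sigma\inj\Delta[x,y]\rtimes\sigma'$, with $\sigma'$ irreducible and $\sigma$ irreducible and $k$-codistinguished. Then there are $y-1\le z\le v\le x$ with $x-v$ even, and a $k'$-codistinguished constituent of $D_{v-1,\dots,z}\,\sigma'$, such that one of the following holds:
\begin{enumerate}
\item[(i)] $z=y-1$ and $k'=k$;
\item[(ii)] $z=1-y\geq y$ and $k'=k$;
\item[(iii)] the line is principal, $z\ge y$, $|z|=k$ and $k'=|y-1|$.
\end{enumerate}
If $\sigma'$ has no derivative below $x$ on the line, then $v=z$, and $\sigma'$ itself is $k'$-codistinguished.
\end{lemma}

\begin{proof}
Apply \eqref{dual} and Lemma \ref{geo} to $\tau=Z[y,x]$. Its Jacquet module is $Z[y,z]\otimes Z[z+1,v]\otimes Z[v+1,x]$. The last factor must have even length. The middle factor is paired with the word $(v-1,\dots,z)$ of $\sigma'$. If the first factor is empty, we are in (i). If $d_1=d_2>0$, the central character gives (ii).

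Otherwise the first factor is a character equal to $\chi_{d_1,d_2}$, so $\rho=\one$. If $d_1d_2=0$, we get (iii). If $d_1d_2\ne0$, then $d_2-d_1=2k$, and we get (ii).
\end{proof}

\begin{lemma}\label{link}
On a good line, let $A+B>1$, and assume that $A\ne k$ if the line is principal. If $\Pi$ has finite length and $\PP_k(\Delta[A,B]\rtimes\Pi)\ne0$, then $D_{1-B,\dots,1-A}\,\Pi$ has a $k$-distinguished constituent.
\end{lemma}

\begin{proof}
In Lemma \ref{geo} we have $f=0$, by genericity. The first factor of the Jacquet module is some $\Delta[A,u]$, whose centre $(A+u)/2$ exceeds $\frac12$. If it is nonempty, it must therefore be the character $\nu^{k}$ of $\GL_1$, which is excluded. So $e=d$.
\end{proof}

\section{Two computations in corank two}\label{s4}

\subsection{Reducibility at $0$}\label{s41}
Let $\rho$ be an orthogonal supercuspidal representation of $\GL_d(F)$. Let $\sigma_0$ be irreducible, with no block $0$ or $1$ and no segment beginning below $1$ on the good line of $\rho$. Put $\pi_0=\widehat{\sigma_0}$, so that $D_0\pi_0=D_1\pi_0=0$. Let $\sigma^\pm_{0,m}$ be obtained from $\sigma_0$ by adding blocks $0$ and $m$, both of sign $\pm$. By Lemma \ref{der}(d),
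\[
\Pi:=[0]\rtimes\pi_0=\Pi^+\oplus\Pi^-,\qquad \Pi^\pm=\widehat{\sigma^\pm_{0,0}}.
\]

The standard operator $M(t):[t]\rtimes\pi_0\to[-t]\rtimes\pi_0$ is holomorphic at $0$. Indeed, the $[0]$-part of the Jacquet module of $\Pi$ has length two, and it splits because $\dim\mathrm{End}(\Pi)=2$. So the centre of $\GL_d$ acts on it by scalars, and the projection onto the open cell term has no pole. The operator $M(0)$ is not scalar, since it corresponds to a map that is nonzero on the open cell term. Its square is scalar. We normalize it so that $M(0)=\pm1$ on $\Pi^\pm$.

Assume that $\rho=\one$ or $k=0$. Let $\lambda_t$ be a holomorphic family of $\chi_{d,d}$-equivariant forms on $[1+t]\times[-t]$, with $\lambda_0\ne0$. It is a normalized Tate integral if $\rho=\one$, and a normalized open orbit integral \cite{BD08} otherwise. For $\ell\in\PP_k(\pi_0)$, put
\[
\Lambda_t=\Lambda(\lambda_t,\ell),\qquad \Lambda'_t=\Lambda_t\circ\bigl([1+t]\rtimes M(t)\bigr).
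\]
For generic $t$, Lemma \ref{geo} shows that $\Delta[1+t,t]\rtimes\pi_0$ has no invariant form. By continuity, $\Lambda'_t$ vanishes on this submodule for all $t$ near $0$. So $\Lambda_t'$ is a form on
\[
V_t=Z[t,1+t]\rtimes\pi_0 .
\]
The form $\frac12(\Lambda_0\pm\Lambda'_0)$ equals $\Lambda_0$ on $[1]\rtimes\Pi^\pm$ and vanishes on the other summand.

Suppose that $(\rho,k)\ne(\one,0)$. Then $Z[0,1]$ has no $\chi_{d,d}$-equivariant form, so $\lambda_0$ is nonzero on $\Delta[1,0]$. For $\ell\ne0$, the forms $\Lambda_0\pm\Lambda_0'$ are therefore nonzero on $\Delta[1,0]\rtimes\pi_0$. Consequently,
\begin{equation}\label{both}
\Lambda_0\text{ and }\Lambda'_0\text{ are nonzero on each of }[1]\rtimes\Pi^+\text{ and }[1]\rtimes\Pi^- .
\end{equation}

\begin{prop}\label{B0}
Assume that $\rho=\one$ or $k=0$. If $\sigma^+_{0,1}$ or $\sigma^-_{0,1}$ is $k$-codistinguished, then $\rho=\one$ and $k=0$.
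\end{prop}

\begin{proof}
Suppose that $(\rho,k)\ne(\one,0)$, and put $s=\dim\PP_k(\pi_0)$. We claim that $\dim\PP_k(V_0)\le s$. If $k\neq1$, only the open orbit contributes in Lemma \ref{geo}, and the claim follows.

Let $k=1$, so that $\rho=\one$. The closed orbit $(d_1,d_2)=(0,2)$ now contributes as well. Regard $V=(V_t)$ as a module over the local ring $R$ at $t=0$, and let $V^\circ$ be the submodule of sections supported on the open orbit. With $H=H_{n,1}$, we have an exact sequence of coinvariants
\[
V^\circ_H\to V_H\to (V/V^\circ)_H\to0,\qquad V^\circ_H\cong R^s .
\]
The last term has length at most $s$. Indeed, the closed orbit gives $(R/t)^s$, and every other orbit gives $0$ because the central exponents differ modulo $t$.

As $\ell$ runs over a basis, the forms $\Lambda'_t$ define a map $V_H\to R^s$. It is surjective by \eqref{both}. For $k=1$, the Tate integral has a pole, so $\lambda_0$ is evaluation at a fixed point of the torus. Hence $\Lambda_0$ and $\Lambda_0'$ are closed orbit forms on $[1]\rtimes\Pi$, and $\Lambda_0'$ vanishes on the sections of $V_0$ supported on the open orbit. Thus $V^\circ_H$ maps into $tR^s$.

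The cokernel of $V^\circ_H\to R^s$ now has length at least $s$, and it is a quotient of $(V/V^\circ)_H$. So it equals $(V/V^\circ)_H$, and $V^\circ_H\to R^s$ is injective. It follows that $V_H\cong R^s$, which proves the claim.

By \eqref{both} and the claim, every element of $\PP_k(V_0)$ is one of the forms $\Lambda_0'$. The dual of $\sigma_{0,1}^\pm$ is a quotient of $V_0$, by Lemma \ref{der}(d), (e). If it were distinguished, \eqref{both} would make it a quotient of both $[1]\rtimes\Pi^+$ and $[1]\rtimes\Pi^-$. This is impossible, because $\Pi^+\not\cong\Pi^-$.
\end{proof}

\subsection{Reducibility at $1$ and at $\frac12$}

\begin{prop}\label{B1}
Let $\rho=\one$ and $\alpha=1$, or let $\rho$ be symplectic and $\alpha=\frac12$. Let $\sigma_0$ be irreducible with linear cuspidal support, with no segment beginning below $\alpha$, and with $w(\alpha-1)=1$. Put $\xi=L([-\alpha];\sigma_0)$. Assume that $\xi$ is not codistinguished and that $\sigma_0$ is not $2$-codistinguished. Then no irreducible subrepresentation of $[1-\alpha]\rtimes\xi$ is $0$-codistinguished.
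\end{prop}

\begin{proof}
Put $\pi_0=\widehat{\sigma_0}$ and $\delta=\widehat\xi=\soc([\alpha]\rtimes\pi_0)$. By \eqref{dual}, it is enough to show that $\PP_0([1-\alpha]\rtimes\delta)=0$.

Let $\lambda_t$ be a holomorphic family of $\chi_{d,d}$-equivariant forms on $[1-\alpha+t]\times[\alpha-t]$, with $k=0$ and $\lambda_0\ne0$. The form $\lambda_0$ is supported on closed orbits. For $\alpha=1$, it is the residue of a Tate integral. For $\alpha=\frac12$, the representation $\rho$ has a linear period, and the assertion follows from uniqueness for $\rho\times\rho$.

Let $0\neq\ell\in\PP_0(\pi_0)$ and $\Lambda_t=\Lambda(\lambda_t,\ell)$. Then $\Lambda_0$ is a sum of closed orbit forms on $[1-\alpha]\rtimes([\alpha]\rtimes\pi_0)$, each built from an invariant form on $[\alpha]\rtimes\pi_0$. As $\delta$ is not distinguished, $\Lambda_0$ vanishes on $[1-\alpha]\rtimes\delta$. In the notation of Lemma \ref{op}, this says that $\Lambda_0M^-(0)=0$. So $M^-(0)$ is not surjective, and $M^-(t)M^+(t)$ has a simple zero.

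The family $\Phi_t=t^{-1}\Lambda_tM^-(t)$ is holomorphic, and $\Phi_0M^+(0)$ is a nonzero multiple of $\Lambda_0$. Hence $\Phi_0$ is a form on $I=[1-\alpha]\times[-\alpha]\rtimes\pi_0$ that is nonzero on $[1-\alpha]\rtimes\ker M^-(0)$.

By Lemma \ref{geo} and the assumptions, $[-\alpha]\rtimes\pi_0$ has no invariant form for $k=1$ if $\alpha=1$, and none for $k=0$ if $\alpha=\frac12$. So no closed orbit contributes to $I=[1-\alpha]\rtimes([-\alpha]\rtimes\pi_0)$. Since $D_\alpha([-\alpha]\rtimes\pi_0)=\pi_0$, we get $\dim\PP_0(I)\le\dim\PP_0(\pi_0)$. Thus every nonzero form on $I$ is one of the $\Phi_0$, and none factors through the quotient $[1-\alpha]\rtimes\delta$.
\end{proof}

\section{Proof of Theorem \ref{nec}}\label{s5}

We prove by induction on $n$ that a $k$-codistinguished $\sigma$ satisfies (N1)--(N4) and has linear cuspidal support. The case $n=0$ is clear. Let $n>0$. Supercuspidal representations are not distinguished, by \cite{AGR93} and the globalization theorem of \cite{PSP08}. So $\sigma$ has a nonzero derivative.

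If $\sigma$ has a derivative on the principal line, we work on that line and let $x$ be the least exponent of a derivative there. Otherwise, we choose the line and the exponent $x$ of a derivative with $x$ as small as possible.

In the second situation $k=0$. Indeed, Lemma \ref{peel} gives a $k$-codistinguished representation of smaller rank, still without principal derivatives. By Lemma \ref{der}(c) and (N1), its only principal block is $0$, and (N4) applies.

By Lemma \ref{der}(b), (c), no segment on the chosen line or its dual begins below $x$, and $\sigma_t$ has no derivative below $x$. So the blocks below $x$ form a \emph{chain} of some length $h\ge0$. This means that they are simple and consecutive, start at $0$ or $\frac12$, and have alternating signs, the sign of $\frac12$ being $-$. If the line is not good, then $h=0$.

In each case below we find $\sigma\inj\Delta\rtimes\sigma'$, where $\Delta$ begins at $x$ and $\sigma'$ has no derivative below $x$. By Lemma \ref{peel}, $\sigma'$ is $k'$-codistinguished, and the induction hypothesis applies to it. In particular, $\sigma$ has linear cuspidal support.

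\subsection{Removing a segment}
Suppose that $D_x\sigma_t=0$. Then some segment begins at $x$. Let $\Delta[x,-y]$ be the longest one, and delete it to obtain $\sigma'$. It commutes with the segments preceding it in the standard module, so $\sigma\inj\Delta[x,-y]\rtimes\sigma'$. Case (ii) of Lemma \ref{peel} cannot occur, as $x<y$.

In Case (iii), we have $k\le y$, $k\equiv x\pmod 2$ and $k'=y+1$. By (N4), all principal blocks exceed $y$. So (N1)--(N4) hold for $\sigma$.

In Case (i), the segment has even length and $k'=k$. Only (N3) needs proof, and only when the segment is a principal $\Delta[c-1,-c]$ that does not occur in $\sigma'$. It is then the only segment beginning at $x=c-1$. The blocks below $c$ form a chain, of length at most one by (N1). So we must exclude the situation where the only point of $\sigma'$ below $c$ is a simple block $0$. In that situation $k=0$, and $\sigma'$ is not $2$-codistinguished, by (N4).

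\emph{The case $c=1$.} We have $\sigma\inj[0]\rtimes\xi$ for a constituent $\xi$ of $[-1]\rtimes\sigma'$. Since $\sigma$ has the word $(0,-1)$, we get $\xi=L([-1];\sigma')$. This representation violates (N2), so Proposition \ref{B1} gives a contradiction.

\emph{The case $c\ge2$.} Choose $x_0\in\{0,-1\}$ with $x_0\equiv c-1\pmod2$, and put
\[
\xi=L(\Delta[x_0,-c];\sigma'),\qquad \eta=L(\Delta[x_0,-1];\sigma').
\]
Then $\sigma\inj\Delta[c-1,x_0+1]\rtimes\xi$, because $\xi$ is the only constituent of $\Delta[x_0,-c]\rtimes\sigma'$ with the word $(x_0,\dots,-c)$. There is no derivative of $\xi$ strictly between $x_0$ and $c$, so Lemma \ref{peel} shows that $\xi$ is $0$-codistinguished. Here Case (iii) is excluded by parity.

By Lemma \ref{op}, $[-u]\rtimes\sigma'\cong[u]\rtimes\sigma'$ for $2\le u\le c$. Hence
\[
\xi\inj\Delta[x_0,-1]\times[-2]\times\dots\times[-c]\rtimes\sigma'\cong[c]\times\dots\times[2]\times\Delta[x_0,-1]\rtimes\sigma'.
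\]
Comparing words as before gives $\xi\inj\Delta[c,2]\rtimes\eta$. Apply Lemma \ref{peel} once more. If $c$ is odd, then $\eta$ is codistinguished, contrary to (N3). If $c$ is even, then $D_1\eta\ne0$, where $\eta=L([-1];\sigma')$. But $D_1([-1]\rtimes\sigma')=\sigma'$, and this term belongs to the constituent in which the block $0$ is raised to $1$. This is again a contradiction.

\subsection{Removing blocks}
Suppose that $D_x\sigma_t\ne0$, so that $m=x$ is a block. We shall change only blocks that are at most $m$, and the number of principal blocks will change by $0$ or $2$. As all segments begin at $m$ or above, (N2) and (N3) pass from $\sigma'$ to $\sigma$. The embeddings below come from Lemma \ref{der}(d), (e).

\textbf{Case 1.} \emph{The block $m$ is doubled, and the line is not a good line with $\rho$ symplectic.} Delete the pair, so that $\sigma\inj\Delta[m,-m]\rtimes\sigma'$. If $2m+1$ is even, we are done. Otherwise we are in Case (iii) of Lemma \ref{peel}. So the line is principal, $k\le m$, $k\equiv m\pmod 2$ and $k'=m+1$. By (N4) for $\sigma'$, we have $m_0=m_1=m<m_2$, and $m_2\equiv m+1\pmod 2$ if all segments have even length. Thus (N1) and (N4) hold.

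\textbf{Case 2.} \emph{The block $m$ is simple, and $\rho$ is orthogonal.}

Suppose first that $h=0$ or $\varepsilon(m)\ne\varepsilon(h-1)$. Then $m>h$. Lower the block to $h$, so that $\sigma\inj\Delta[m,h+1]\rtimes\sigma'$. Condition (N1) for $\sigma'$ forces $h=0$ and $\rho=\one$, and (N4) forces $k'=0$. By Lemma \ref{peel}, $k\le m=m_0$ and $k\equiv m\pmod 2$, as required.

Suppose next that $h\ge1$ and $\varepsilon(m)=\varepsilon(h-1)$. Delete both blocks, so that $\sigma\inj\Delta[m,1-h]\rtimes\sigma'$. By (N1), $h\le2$. We claim that $h=1$, $\rho=\one$ and $k=0$. Let $\sigma_1$ and $\sigma_2$ be obtained from $\sigma$ by lowering the block $m$ to $h$ and to $h-1$, respectively.

If $m>h$, then $\sigma\inj\Delta[m,h+1]\rtimes\sigma_1$. The only derivative of $\sigma_1$ below $m$ is $D_h\sigma_1=\sigma_2$. By Lemma \ref{peel}, $\sigma_1$ or $\sigma_2$ is $k''$-codistinguished for some $k''\in\{k,h\}$. Conditions (N1) and (N4) give the claim.

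If $m=h=1$, the claim is Proposition \ref{B0}.

If $m=h=2$, then $\sigma\inj[2]\rtimes\sigma_2$, and $\sigma_2$ violates (N1). By Lemma \ref{peel}, some constituent $\xi$ of $D_1\sigma_2$ is codistinguished. Since $\sigma_2\inj\Delta[1,-1]\rtimes\sigma'$, it is a constituent of $\Delta[0,-1]\rtimes\sigma'$. It has no negative beginning, so by \eqref{w} it has two points at $0$ and one at $1$. If a segment began at $0$, then $\xi$ would have the word $(0,-1)$ and would equal $L(\Delta[0,-1];\sigma')$, contrary to (N3). So $0$ is a doubled block, and $\xi$ has the word $(0,1)$ by Lemma \ref{der}(c), (f).

Thus $\sigma$ has the word $(2,1,0,1)$. The two irreducible representations of a general linear group with support $\{u,u,u\pm1\}$ have the words
\[
\{(u,u,u\pm1),\,(u,u\pm1,u)\}\quad\text{and}\quad\{(u\pm1,u,u),\,(u,u\pm1,u)\}.
\]
So $\sigma$ has the word $(2,0,1,1)$ or $(2,1,1,0)$, and hence a derivative at $0$ or at $1$. This contradicts $x=2$, and the claim is proved.

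Now apply Lemma \ref{peel} to $\sigma\inj\Delta[m,0]\rtimes\sigma'$. Either $m$ is odd and $k'=0$, or $m$ is even and $k'=1$. Since $m_0=0$ and $m_1=m$, conditions (N1) and (N4) follow from those for $\sigma'$.

\textbf{Case 3.} \emph{The line is good and $\rho$ is symplectic.} Put $m'=h-\frac12$. If $h=0$ and $\varepsilon(m)=+$, delete one block $m$. Then $\sigma\inj\Delta[m,\frac12]\rtimes\sigma'$, and we are done. We show that the remaining possibilities do not occur, using that no codistinguished representation of smaller rank has a block of sign $-$ on this line.

Let $\varepsilon(m)\ne\varepsilon(m')$. If $m>m'+1$, lower one block $m$ to $m'+1$. The resulting $\sigma'$ has the block $\frac12$ with sign $-$, a contradiction. If $m=m'+1$, then $m$ is doubled. Deleting the pair shows that $m=\frac12$, with multiplicity two and sign $-$. Then Lemma \ref{der}(g), (N2) and Proposition \ref{B1} give a contradiction.

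Let $\varepsilon(m)=\varepsilon(m')$ and $h\ge1$. If $m$ is doubled, deleting the pair gives a contradiction. If it is simple, deleting $m$ and $m'$ shows that $h=1$. Let $\sigma_1$ and $\sigma_2$ be obtained by lowering $m$ to $\frac32$ and to $\frac12$. If $m>\frac32$, then as in Case 2 one of them is codistinguished, a contradiction. If $m=\frac32$, then Lemma \ref{peel} shows that $D_{1/2}\sigma_2=L([-\frac12];\sigma')$ is codistinguished, contrary to (N2).

This completes the proof of Theorem \ref{nec}. \qed

\section{Balanced extended multi-segments}\label{s6}

\subsection{Extended multi-segments and their operators}
We use Atobe's parametrization \cite{Ato20} of packets of good parity. An extended multi-segment $\EE$ consists, on each good line, of an admissibly ordered sequence of \emph{rows} $([A,B],l,\eta)$. A row corresponds to the summand $\rho\otimes S_a\otimes S_b$, where $a=A+B+1$ and $b=A-B+1$. Up to changes of order, the members of the packet correspond bijectively to the $\EE$ with $\pi(\EE)\ne0$.

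When the rows are disjoint and non-negative, each row contributes to the Langlands data of $\pi(\EE)$ the segments $\Delta[B+i,-A+i]$ for $0\le i<l$. It also contributes the blocks $B+l,\dots,A-l$, with alternating signs starting from $\eta$. The sign condition on $\EE$ says that the product of all these signs is $+$.

Following Bo\v{s}njak and Stadler \cite{BS25}, we encode $(l_i,\eta_i)$ by one integer,
\[
\mu_i=(-1)^{\sum_{j<i}(b_j-1)}\,\eta_i\,(b_i-2l_i).
\]
The formulas of \cite[\S\S3--5]{Ato20}, recalled in \cite[\S3]{HLL22}, then read as follows.
\begin{enumerate}
\item[(E1)] When two adjacent nested rows are exchanged, the inner row keeps its $\mu$. The outer row receives $2\mu_{\rm in}-\mu_{\rm out}$.
\item[(E2)] If $\pi(\EE)\neq0$, then adjacent rows satisfy $|\mu_i-\mu_j|\le|A_i-A_j|+|B_i-B_j|$ in every admissible order. The converse holds if in addition $|\mu_i|\le\min(a_i,b_i)$ for all rows in every such order.
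\item[(E3)] The union-intersection operator applies to adjacent rows with $A_i<A_j$ and $B_i<B_j$ exactly when $|\mu_i-\mu_j|=a_j-a_i$.
\end{enumerate}
We need three further results.
\begin{enumerate}
\item[(E4)] \cite[Theorem 1.4, Lemma 10.4, Corollary 10.7, \S11]{HLL22}. A representation $\sigma$ of Arthur type and good parity has an absolutely maximal presentation $\EE^{|max|}$, unique up to row exchanges. Every presentation is obtained from it by row exchanges and three \emph{lowering operators}. The first is union-intersection. The second applies only if a union-intersection applies to a phantom row $([u,-u-1],\lfloor u+1\rfloor,1)$, inserted in first position, and another row. The third is the partial dual. It applies only to a row with $B_i=\frac12$, $l_i=0$ and $\eta_i=-(-1)^{\sum_{j<i}a_j}$.
\item[(E5)] \cite[Theorem 9.5, Proposition 10.3]{HLL22}. Suppose that the rows are ordered by $a$, that $b-2l\le1$ for every row, and that rows with the same $a$ and odd $b$ have the same $\eta$. Then $\EE$ is absolutely maximal, and the Langlands data of $\pi(\EE)$ are read off as for disjoint rows.
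\item[(E6)] \cite[Proposition 5.3]{HLLZ22}. Let $\Delta[x,-y]$ be a segment of $\sigma$ with $y-x$ maximal, and with $x$ minimal among these on its line. If $y-x\geq2$, then $\EE^{|max|}$ has a row $([y,x],l,\eta)$. Replacing it by $([y-1,x+1],l-1,\eta)$ presents the representation obtained by deleting the segment.
\end{enumerate}

\subsection{The balanced family}

\begin{defn}\label{def bal}
An extended multi-segment is \emph{balanced} if the following hold.
\begin{enumerate}
\item Every row with $a$ odd is principal and has $b=1$. We call these the \emph{odd rows}, and list them in order as $t_i=[m_i,m_i]$, for $0\le i\le2r$.
\item If $\rho$ is symplectic, all rows have $\mu=1$. If $\rho\ne\one$ is orthogonal, all rows have $\mu=0$.
\item There are signs $s_0,\dots,s_r$ such that $t_{2j}$ and $t_{2j+1}$ have $\mu=s_j$, and the rows between them have $\mu=2s_j$. For $j=r$, this refers to $t_{2r}$ and all principal rows after it. All other principal rows have $\mu=0$.
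\end{enumerate}
\end{defn}

\begin{lemma}\label{bal}
Let $\EE$ be balanced.
\begin{enumerate}
\item[(a)] If $m_{2j-1}<m_{2j}$ for all $j$, then $\pi(\EE)\ne0$.
\item[(b)] If $\pi(\EE)\ne0$, then row exchanges preserve balancedness and the signs $s_j$.
\item[(c)] If $\pi(\EE)\ne0$, then the only lowering operators that apply merge $t_{2j-1}$ and $t_{2j}$, where $m_{2j}=m_{2j-1}+1$. The result is balanced.
\end{enumerate}
\end{lemma}

\begin{proof}
Adjacent rows with $a$ even have the same $\mu$, so exchanging them changes nothing. An odd row is the inner row in any exchange with an even row, and (E1) then switches the value of the even row between $0$ and $2s_j$. Two odd rows can be exchanged only if they are equal. They then have the same $\mu$, by hypothesis in (a) and by (E2) in (b). So $\EE$ is balanced in every admissible order, which proves (b).

For adjacent rows, it follows that $|\mu_i-\mu_j|\le1$, except that it is $2$ for $t_{2j-1},t_{2j}$ when $s_{j-1}\ne s_j$. Together with (E2), this proves (a).

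A union-intersection requires $|\mu_i-\mu_j|=a_j-a_i\ge2$. So it involves $t_{2j-1}$ and $t_{2j}$, with $m_{2j}=m_{2j-1}+1$ and $s_j=-s_{j-1}$. It replaces them by one row with $\mu=2s_{j-1}$, and changes the sign of $\mu$ in all later rows. The result is balanced.

A phantom row has $a=0$. It has $\mu=0$ if $\rho$ is orthogonal, and $\mu=1$ if $\rho$ is symplectic. Inserting it in first position therefore preserves the pattern of Definition \ref{def bal}, and no union-intersection can involve it. Finally, on a symplectic line all $a_j$ are even and all $\eta_j$ equal $1$, so the partial dual does not apply.
\end{proof}

\begin{prop}\label{struct}
Let $\sigma$ be of Arthur type and good parity, and suppose that its Langlands data satisfy \textup{(N1)--(N3)}. Then all its segments have even length, and every $\EE$ with $\pi(\EE)=\sigma$ is balanced. The odd rows of $\EE$ are obtained from the principal blocks of $\sigma$ by deleting some pairs $(m_{2j-1},m_{2j})$.
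\end{prop}

\begin{proof}
By (E4) and Lemma \ref{bal}, it is enough to treat $\EE^{|max|}$. We use induction on the number of segments.

Suppose that every segment has the form $\Delta[c-1,-c]$. By (N2), these segments lie on orthogonal lines and have even length. By (E5), $\EE^{|max|}$ has a row $[m,m]$ for each block, and a row $[c,c-1]$ with $\mu=0$ for each segment. It is balanced by (N1) and (N3).

Otherwise, apply (E6) to a segment $\Delta[x,-y]$. The smaller representation satisfies (N1)--(N3), so the modified presentation $\EE'$ is balanced. The modification changes no $a_i$ and no $\mu_i$. If $x+y+1$ were odd, then $[y-1,x+1]$ would be an odd row of $\EE'$. So $x+1$ would be a principal block of $\sigma$, contrary to (N2). Hence the segment has even length, and $\EE^{|max|}$ is balanced, with the same odd rows as $\EE'$.
\end{proof}

\section{Existence of periods and Theorem \ref{main}}\label{s7}

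All lines in the next three subsections are good.

\subsection{Three lemmas}

\begin{lemma}\label{once}
Let $A\geq B$ and $A+B\ge-1$. Suppose that $\sigma$ is irreducible, has $w(A+1)=0$, and has no derivative at exponents $\le-A-2$. Then
\[
D_{B+1,\dots,A+1}\bigl(Z[B+1,A+1]\rtimes\sigma\bigr)=\sigma .
\]
In particular, the induced representation has an irreducible socle, which is its only constituent with this word.
\end{lemma}

\begin{proof}
Any other term would come from a word $(y,\dots,A+1)$ of $\sigma$, with $y\ge-A$. A constituent of the corresponding derivative has $w(A+1)=-1$. By \eqref{w}, it has a segment beginning at $-A-2$, and hence a derivative at some $u\le-A-2$. The letter $u$ commutes with $y,\dots,A+1$. So $D_u\sigma\ne0$, a contradiction.
\end{proof}

\begin{lemma}\label{push}
Let $\sigma_0$ be $k$-codistinguished and as in Lemma \ref{once}. If the line is principal, assume that $A+2\ne k$. Put $Z_i=Z[B+i,A+i]$, $\sigma_1=\soc(Z_1\rtimes\sigma_0)$ and $u=\soc(Z_2\times Z_1)$. Then $Z_2\rtimes\sigma_1$ and $u\rtimes\sigma_0$ have a common $k$-codistinguished constituent.
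\end{lemma}

\begin{proof}
Put $\delta_i=\Delta[A+i,B+i]$ and $\pi_i=\widehat{\sigma_i}$. The Langlands quotient $\delta$ of $\delta_2\times\delta_1$ has a symplectic period. By Lemma \ref{geo}(b), there is a nonzero invariant form on $\delta_2\times\delta_1\rtimes\pi_0$ that factors through $\delta\rtimes\pi_0$.

Let $K$ be the kernel of $\delta_1\rtimes\pi_0\to\pi_1$. By Lemma \ref{once}, $K$ does not have the word $(-B-1,\dots,-A-1)$. So $\PP_k(\delta_2\rtimes K)=0$ by Lemma \ref{link}, and the form also factors through $\delta_2\rtimes\pi_1$. The image of the associated map to $C^\infty(H_{n,k}\backslash G_n)$ is thus a common quotient of $\delta\rtimes\pi_0$ and $\delta_2\rtimes\pi_1$. Any irreducible subrepresentation of it is distinguished, and we take its Aubert dual.
\end{proof}

All words of the Speh representation $u$ start with $B+2$ and finish with $A+1$.

\begin{lemma}\label{move}
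On the principal line, suppose that $\sigma$ has no point at $k$ or $k+1$, and no segment beginning at $-k-1$ or $-k-2$. Then $\sigma$ is $k$-codistinguished if and only if it is $(k+2)$-codistinguished.
\end{lemma}

\begin{proof}
Assume either property. By Lemma \ref{op}, the representations $[\pm(k+1)]\rtimes\sigma$ are irreducible and isomorphic. They are $(k+1)$-codistinguished by Lemma \ref{geo}(a). Apply Lemma \ref{peel} for both signs. Since $D_k\sigma=D_{-k-2}\sigma=0$, we are in Case (iii) both times, with $k'=k$ and $k'=k+2$.
\end{proof}

\subsection{Inserting rows and blocks}
We say that $\sigma'$ is \emph{clear up to $N$} on a line if it has no point at or below $N$, except possibly one principal block $0$. It then has no derivative at or below $N$.

\begin{prop}\label{row}
Let $\sigma'$ be $k$-codistinguished and clear up to $N$. If the line is principal, assume that $k\le1$ or $k>N$. Let $b\geq1$ be even if $\rho$ is orthogonal, and odd if $\rho$ is symplectic. Put
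\[
B_j=j-\tfrac b2,\qquad A_j=j-1+\tfrac b2,\qquad \sigma_0=\sigma',\qquad \sigma_j=\soc\bigl(Z[B_j,A_j]\rtimes\sigma_{j-1}\bigr).
\]
For $j\geq1$ with $A_j\le N$, the representation $\sigma_j$ is irreducible and $k$-codistinguished, and its only derivative at or below $N$ is at $B_j$.

Its Langlands data are obtained from those of $\sigma'$ by adding the segments $\Delta[B_j+i,-A_j+i]$, for $0\le i<l$, and the following $b-2l$ blocks:
\begin{itemize}
\item the block $j-\frac12$ with sign $+$, if $\rho$ is symplectic;
\item none, if $\rho$ is orthogonal and $\sigma'$ has no block $0$;
\item the blocks $j-1$ and $j$, if $\sigma'$ has a block $0$, of sign $e$. The blocks $0,j-1,j$ of $\sigma_j$ then have the signs $-e,-e,e$.
\end{itemize}
\end{prop}

\begin{proof}
We use induction on $j$, and write $A=A_j$ and $B=B_j$. Lemma \ref{once} applies to $Z[B,A]\rtimes\sigma_{j-1}$.

\textbf{Step 1.} We find a $k$-codistinguished constituent $\sigma$ of $Z[B,A]\rtimes\sigma_{j-1}$ with no derivative at or below $N$ other than $D_B$. Note that $D_B^2\sigma=0$ holds automatically.

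For $j\ge2$, apply Lemma \ref{push} to $\sigma_{j-2}$. The derivatives of the common constituent, up to $N$, lie in
\[
\{B,\,-A,\,B-1\}\cap\{B,\,1-A,\,B-2\}=\{B\}.
\]

For $j=1$, the representation $\Delta[A,B]$ is $\nu^{1/2}$ times a discrete series of symplectic type. So Lemma \ref{geo}(a) provides a $k$-codistinguished constituent $\sigma$. We must show that $D_{-A}\sigma=0$. If not, then $\sigma\inj[-A]\rtimes\xi$, where $\xi$ is a constituent of $Z[B,A-1]\rtimes\sigma'$. By Lemma \ref{peel}, the line is principal, $k=A$, and $\xi$ is $(A+1)$-codistinguished. Hence $A=1$, and $\xi$ is a constituent of $[0]\rtimes\sigma'$. It has a block $0$, contrary to (N4).

\textbf{Step 2.} We determine the Langlands data of $\sigma$ up to $N$. The representation $\sigma$ is a constituent of $\tau\rtimes\sigma'$ for some $\tau$ supported in $[-A,A]$. So a word of $\sigma$ whose letters are all at most $N$ has its letters in $[-A,A]$. Ordering the standard module by beginnings, we see that a segment beginning at or below $N$ ends at or below $A$. By Lemma \ref{der}(b), these segments begin at $B,B+1,\dots,v$, once each, and have decreasing ends. Here $v=B-1$ if there are none. Let $l=v-B+1$ be their number.

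In the following counts, we set aside one block $0$ if $\sigma'$ has one. Suppose that $v<-1$. By \eqref{w}, the non-negative points up to $N$ are $-v-1,\dots,A$. Of these, $l$ are ends and $A+B+1>0$ are blocks. By (N1) and Lemma \ref{der}(c), the lowest of these blocks gives a derivative at a positive exponent. This is impossible, as $B<0$.

So $v\ge-1$, and by \eqref{w} the points up to $N$ are $B,\dots,A$. Among $v+1,\dots,A$ there are $l$ ends and $b-2l$ blocks. A block $u>v+1$ gives no derivative, so by Lemma \ref{der}(c) it is preceded by a block $u-1$ of the opposite sign. The blocks therefore form an alternating string starting at $v+1$, and the ends are the top $l$ points.

Now apply (N1) and the parity of $b$. On a symplectic line there is exactly one block, of sign $+$. On an orthogonal line where $\sigma'$ has no block $0$, there is none. If $\sigma'$ has a block $0$, there are at most two, and the first has the sign of the block $0$. In this last case, (N3) excludes $b=2l$. So the data have the stated shape.

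\textbf{Step 3.} Apply $D_B,\dots,D_A$ in turn. At each stage there is a constituent in which the current point is lowered by one. This follows from Lemma \ref{der}(b) for beginnings, (e) for positive blocks, and (f) for ends. When $j=1$ and the block $0$ is doubled, (c) deletes the pair instead. So $\sigma$ has the word $(B,\dots,A)$, and $\sigma=\sigma_j$ by Lemma \ref{once}. The final constituent is $\sigma_{j-1}$, which identifies the remaining Langlands data and the signs.
\end{proof}

\begin{prop}\label{block}
Let $\sigma'$ be $k$-codistinguished and clear up to $N\geq1$ on the principal line, with $k\le1$. Let $0\le m\le N$.
\begin{enumerate}
\item[(a)] If $\sigma'$ has a block $0$, then raising it to $m$ gives a $k'$-codistinguished representation, where $k'\in\{0,1\}$ and $k'\equiv m\pmod 2$.
\item[(b)] If $\sigma'$ has no block $0$ and $m\not\equiv k\pmod2$, then adding blocks $0$ and $m$ with either common sign gives a $0$-codistinguished representation.
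\end{enumerate}
\end{prop}

\begin{proof}
Let $\sigma(m)$ be the representation in question. Suppose that the assertion holds for $m$, and apply Lemma \ref{push} with $A=B=m$. The common constituent has no negative derivative, because $-m-2\ne-m-1$. By \eqref{w} and Lemma \ref{der}(f), it has a derivative at $m+2$. So it is $\sigma(m+2)$, by Lemma \ref{once}. It remains to treat $m=0$ and $m=1$.

In (a), we have $k=0$ by (N4), and the case $m=0$ is trivial. By Lemma \ref{geo}(a), $[1]\rtimes\sigma'$ has a $1$-codistinguished constituent. It is not $L([-1];\sigma')$, by (N2). So it has no negative derivative, and as above it is $\sigma(1)$.

For (b), we use the notation of \S\ref{s41} with $\sigma_0=\sigma'$, and fix $\ell\ne0$. Let $k=1$. Then $\Lambda_0$ is the closed orbit form on $[1]\rtimes\Pi$ attached to an element of $\PP_0(\Pi)$. By \eqref{both}, this element is nonzero on both $\Pi^+$ and $\Pi^-$. This settles $m=0$.

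Let $k=0$. The closed torus orbits do not contribute to $[1]\times[0]$. So $\lambda_0$ is unique up to a scalar, is nonzero on the open orbit, and factors through the character $Z[0,1]$. Hence $\Lambda_0$ and $\Lambda_0'$ both factor through $V_0$. On sections of $[1]\rtimes\Pi$ supported on the open orbit of lines, $\Lambda_0$ is the integral of the form $f\mapsto\ell(f(1))$ on $\Pi$. This form is nonzero on $\Pi^+$ and on $\Pi^-$. So both forms $\Lambda_0\pm\Lambda_0'$ are nonzero.

The word $(0,1)$ occurs once in $V_0$, so $V_0$ has an irreducible socle $L$, its only constituent with this word. The form $\Lambda_0+\Lambda_0'$ kills the image of $[1]\rtimes\Pi^-$ in $V_0$. This image is nonzero, so it contains $L$. Therefore $V_0/L$ and $[1]\rtimes\Pi^+$ have a common distinguished constituent.

Its dual $\sigma$ has no negative derivative and does not have the word $(0,-1)$. So its points up to $N$ are a block $0$ and a point $1$. By (N1) and Lemma \ref{der}(b), (c), we have $D_1\sigma\ne0$. As $\sigma$ is a constituent of $[1]\rtimes\sigma_{0,0}^+$, it is $\sigma^+_{0,1}$. The other sign is symmetric.
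\end{proof}

\subsection{Descent to an arbitrary parameter}

\begin{thm}\label{exist}
Let $\EE$ be balanced. Suppose that $k\le m_0$, that $k\equiv m_0\pmod 2$, and that $m_{2j-1}+m_{2j}$ is odd for all $j$. Then $\pi(\EE)$ is $k$-codistinguished.
\end{thm}

\begin{proof}
On each line, order the rows by increasing $A$. Call a principal row \emph{low} if $A\le k-2$. The low rows precede all odd rows. Shift the rows upwards by rapidly increasing even integers, keeping the $\mu_i$, and call the result $\EE^\sharp$. Its rows are positive and far apart. We arrange that some $K\equiv k\pmod2$, with $K\ge k$, lies far above the shifted low rows and far below the other shifted principal rows.

\textbf{Step 1.} We show that $\pi(\EE^\sharp)$ is $K$-codistinguished. Balancedness means that its principal blocks, taken in order, fall into consecutive pairs of equal sign, with one block left at the top. That block has sign $+$, by the sign condition.

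Start with the trivial representation of $G_0$, which has one block $0$, of sign $+$. Insert the principal rows that are not low, from the last to the first. An even row is inserted by Proposition \ref{row}. The row $t_{2j}$ is obtained by raising the block $0$, using Proposition \ref{block}(a). The row $t_{2j-1}$ is inserted together with a new block $0$, using Proposition \ref{block}(b). The parity hypothesis there holds because $m_{2j-1}+m_{2j}$ is odd, and we are free to choose the sign that $\EE^\sharp$ prescribes.

At this stage the representation is $k'$-codistinguished, with $k'\le1$ and $k'\equiv k\pmod 2$. By Lemma \ref{move}, it is $K$-codistinguished. Now insert the low rows and the rows on the other lines, by Proposition \ref{row}. The result has the Langlands data of $\pi(\EE^\sharp)$.

\textbf{Step 2.} On each line, we move the rows back, from the first to the last, in steps of two. Consider a step from $[A+2,B+2]$ to $[A,B]$. Every other row on the line either has top at most $A$, or lies entirely above $A+2$. For $i=0,1,2$, let $\sigma_i$ be the representation in which the moving row is $[A+i,B+i]$. These are nonzero by Lemma \ref{bal}(a).

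By Lemma \ref{bal}(b), we may order the rows by $B$, with the moving row last among those having the same $B$. Then \cite[Lemma 4.3(ii)]{HLL22} gives
\[
\sigma_{i}\inj Z[B+i,A+i]\rtimes\sigma_{i-1}\qquad(i=1,2).
\]
The points of $\pi(\EE')$ lie in the rows of $\EE'$, for any $\EE'$ \cite[Lemma 4.7]{HLL22}. So Lemma \ref{once} applies to $\sigma_0$, and $D_{B+1,\dots,A+1}\sigma_1\le\sigma_0$. Suppose that $\sigma_2$ is $k'$-codistinguished, where $k'\ne A+2$ if the line is principal. Then \eqref{dual} and Lemma \ref{link} show that $\sigma_0$ is $k'$-codistinguished.

We first move the low rows, with $k'=K>A+2$. Afterwards, the principal points lie in $[2-k,k-2]$ or above $K$. So Lemma \ref{move} lowers $K$ to $k$. The remaining principal rows have $A+2>k$ at every step, and we move them with $k'=k$. There is no restriction on the other lines.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
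By \cite[Proposition 5.1]{Moe11}, the members of $\Pi_\psi$ are the irreducible representations $\pi=\tau\rtimes\pi_{gp}$. Here $\pi_{gp}$ runs over the packet of the good parity part of $\psi$. The representation $\tau$ is a product of twisted Speh representations, one for each dual pair of the remaining summands.

Aubert duality exchanges the two copies of $\SL_2(\C)$ \cite[Appendix A]{Xu17b}. Hence $\widehat{\pi_{gp}}=\pi(\EE)$, where the row of $\EE$ attached to a summand $\rho\otimes S_{a_i}\otimes S_{b_i}$ has $a=b_i$ and $b=a_i$. On the good lines, the Langlands data of $\widehat\pi$ are those of $\pi(\EE)$. Each remaining summand contributes segments or blocks of length $b_i$ on the other lines.

Suppose that $\pi$ is $k$-distinguished. By (N1) and (N2), $b_i$ is even for every summand that is not of good parity. By Theorem \ref{nec} and Proposition \ref{struct}, $\EE$ is balanced and all segments of $\widehat\pi$ have even length. Deleting pairs $(m_{2j-1},m_{2j})$ preserves the conditions in (N4). So $\psi$ is $k$-even.

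Conversely, suppose that $\psi$ is $k$-even and $\EE$ is balanced. The summands with $b_i$ even have total dimension divisible by $4$, and so does each pair $S_{2m_{2j-1}+1}\oplus S_{2m_{2j}+1}$. Hence $m_0\equiv n\equiv k\pmod2$. By Theorem \ref{exist}, $\pi_{gp}$ is $k$-distinguished. Every factor of $\tau$ has a symplectic period, so $\pi$ is $k$-distinguished by Lemma \ref{geo}(b).

Finally, a balanced $\EE$ with given rows is determined by the signs $s_0,\dots,s_r$. Changing $s_r$ reverses the sign condition, so exactly $2^r$ choices satisfy it. They give nonzero representations by Lemma \ref{bal}(a), and these are distinct by the parametrization of \cite{Ato20}. \qed

\end{document}
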